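\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,left=3cm,right=3cm,top=4cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{Rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{A Termwise Proof of the Bergman-Bourgain-Brezis Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Da Lio, Rivi\`ere and Wettstein showed that a holomorphic function on the unit disc is square integrable exactly when its dilates stay bounded in $L^1+H^{-1/2}(S^1)$. This note derives their theorem from a single term-by-term comparison of series. The argument also identifies the optimal constant. A variant proves their fractional Bourgain-Brezis inequality on tori of all dimensions, without Clifford algebras or dyadic decompositions.
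\end{abstract}

\medskip
\noindent{\small{\bf Keywords.} Bergman spaces, Bourgain-Brezis inequalities, Riesz transforms, optimal constants.}\par
\noindent{\small{\bf MSC 2020.} 30H20, 42B05, 46E35, 26A33}

\tableofcontents

\section{Introduction}

Carleman's work \cite{Car} on the isoperimetric problem is at the origin of the inclusion of the Hardy space $\mathcal{H}^1(\D)$ in the Bergman space $\mathcal{A}^2(\D)$ of square integrable holomorphic functions. Thus the norm $\|f\|_{L^2(\D)}$ of a holomorphic function is controlled by the $L^1$-norm of its boundary values. By Parseval's identity, it is also controlled by their $H^{-1/2}$-norm. Da Lio, Rivi\`ere and Wettstein found that the norm of the sum of the two spaces is already enough. We write $f_r(z)=f(rz)$.

\begin{thm}[Theorem 1 in \cite{DRW}]\label{main}
A holomorphic function $f\colon\D\to\C$ lies in $\mathcal{A}^2(\D)$ if and only if
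\[
\|f\|_{L^1+H^{-1/2}(S^1)}:=\limsup_{r\to1^-}\|f_r\|_{L^1+H^{-1/2}(S^1)}
\]
is finite. There is an absolute constant $C$ such that
\begin{equation}\label{bergman}
\|f\|_{L^2(\D)}\le C\,\|f\|_{L^1+H^{-1/2}(S^1)}.
\end{equation}
\end{thm}

The model for \eqref{bergman} is the estimate $\|u\|_{L^2}\le C\|\nabla u\|_{L^1+H^{-1}}$ of Bourgain and Brezis \cite{BB} for functions of mean zero on the two-dimensional torus. In \cite{DRW}, Theorem \ref{main} is deduced from the case $n=1$ of the following fractional analogue, in which $\cR_1,\dots,\cR_n$ are the Riesz transforms and $\cR_0$ is the identity.

\begin{thm}[Theorems 3 and 4 in \cite{DRW}]\label{frac}
Let $n\ge1$, and let $u\in\mathcal{D}'(T^n)$ satisfy $\cR_j(-\Delta)^{n/4}u\in L^1+\dot H^{-n/2}(T^n)$ for $j=0,\dots,n$. Then $u\in L^2(T^n)$ and
\begin{equation}\label{fracineq}
\|u-\hat u(0)\|_{L^2(T^n)}\le C_n\sum_{j=0}^n\|\cR_j(-\Delta)^{n/4}u\|_{L^1+\dot H^{-n/2}(T^n)},
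\end{equation}
where $C_n$ depends only on $n$.
\end{thm}

We give short, independent proofs of both theorems. For Theorem \ref{main}, the point is that any decomposition $f_r=g+h$ on $S^1$ satisfies
\begin{equation}\label{key}
\sum_{m\ge0}\frac{|\widehat{f_r}(m)|^2}{2m+1}
\;\le\;
\sum_{m\in\Z}\frac{|\hat g(m)|^2}{m+\frac12}+\sum_{m\in\Z}\frac{|\hat h(m)|^2}{|m+\frac12|}
\end{equation}
term by term, and that the signed weights $1/(m+\frac12)$ are the Fourier coefficients of a function of constant modulus. A small change of weights shows that, for the norms fixed in section \ref{prel}, the optimal constant in \eqref{bergman} is $\sqrt{2\pi}$. We have not seen this value in the literature.

\medskip
Let us explain what is borrowed from earlier work and what is simplified. The use of a bounded kernel to control the interaction of two $L^1$ terms comes from \cite[Section 4]{BB}, and was developed by Maz'ya \cite{Maz} and Mironescu \cite{Mir}. It underlies the two proofs in \cite{DRW} and the extension to weighted Bergman spaces by Han, Qiu and Wang \cite{HQW}. These three proofs first establish an inequality of type \eqref{fracineq}, which involves two decompositions. They regularise, estimate several mixed terms and absorb them into the left-hand side. They then pass to the disc and bound $f(0)$ separately. Our proof of Theorem \ref{main} keeps the bounded kernel and needs none of the other steps.

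The closest argument we know is that of Ars\'enio \cite{Ars} for Hodge systems on $\R^n$, whose Appendix A is devoted to a one-dimensional model. For an integrable form of mean zero, he bounds a weighted difference of the energies of its two Hodge projections. This transfers control from one projection to the other, and a further reduction gives the estimate in the sum space; see Sections 1 and 3 there. On the circle, the principle that one half of the Fourier series of a measure controls the energy of the other half goes back, to our knowledge, to Peller and Khrushchev \cite{PK}; see also Koosis \cite{Koo}. The sum involving $g$ in \eqref{key} is such a difference of energies, and we bound it by the device used in Toeplitz's proof of Hilbert's inequality \cite[Chapter IX]{HLP}. We claim no novelty for this cancellation. Compared with the scheme of \cite{Ars}, the gain is that \eqref{key} replaces both the transfer and the reduction, so that the $H^{-1/2}$-norm of $g$ is never estimated, while the shift by $\frac12$ removes any condition on the mean.

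For $n\ge2$, the proof of Theorem \ref{frac} in \cite{DRW} uses Clifford algebras, together with a dyadic decomposition and summation by parts to bound the kernel. We replace the former by an identity between complex numbers. The latter is replaced by the remark that the kernel is, up to a constant factor and an absolutely convergent Fourier series, the periodised gradient of $e^{-|x|}$. Bounding such kernels by explicit formulas in the space variable is in the spirit of \cite{Maz,Mir}.

\medskip
Section \ref{prel} fixes the notation. Section \ref{disc} contains the proof of Theorem \ref{main}, followed by the computation of the optimal constant. Section \ref{torus} deals with Theorem \ref{frac}.

\section{Preliminaries}\label{prel}

\subsection{Function spaces on the circle and on the torus}

All functions and distributions are complex-valued. We set $T^n=\R^n/(2\pi\Z)^n$ and $S^1=T^1$. The $L^p$-norms on $T^n$ and on $\D$ refer to Lebesgue measure, without normalisation. For $m\in\Z^n$, we put $\hat v(m)=(2\pi)^{-n}\int_{T^n}v(x)e^{-im\cdot x}dx$, with the usual meaning for distributions, and
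\[
\|v\|_{H^s}^2=\sum_{m\in\Z^n}(1+|m|^2)^s|\hat v(m)|^2,\qquad
\|v\|_{\dot H^s}^2=\sum_{m\ne0}|m|^{2s}|\hat v(m)|^2 .
\]
It makes no difference to our proofs whether elements of $\dot H^s$ are required to have mean zero. For $X=H^s$ or $X=\dot H^s$,
\[
\|v\|_{L^1+X}=\inf\{\|g\|_{L^1}+\|h\|_X:\ v=g+h\}.
\]
The operators $(-\Delta)^s$, $s>0$, and $\cR_j$, $1\le j\le n$, multiply $\hat v(m)$ by $|m|^{2s}$ and $im_j/|m|$ respectively, and they annihilate constants.

If $f(z)=\sum_{m\ge0}a_mz^m$ is holomorphic in $\D$, polar coordinates give
\begin{equation}\label{polar}
\|f\|_{L^2(\D)}^2=2\pi\sum_{m\ge0}\frac{|a_m|^2}{2m+2}\in[0,+\infty].
\end{equation}
In particular, $\|f_r\|_{L^2(\D)}$ increases to $\|f\|_{L^2(\D)}$ as $r\to1^-$.

\subsection{Convolution with a bounded function}

Write $(\varphi*\psi)(x)=(2\pi)^{-n}\int_{T^n}\varphi(x-y)\psi(y)\,dy$ and $\tilde\psi(x)=\overline{\psi(-x)}$. For $K\in L^\infty(T^n)$ and $\varphi,\psi\in L^1(T^n)$, the function $W=K*\varphi*\tilde\psi$ is continuous, and
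\begin{equation}\label{conv}
\hat W(m)=\hat K(m)\,\hat\varphi(m)\,\overline{\hat\psi(m)},\qquad
\|W\|_{L^\infty}\le(2\pi)^{-2n}\|K\|_{L^\infty}\|\varphi\|_{L^1}\|\psi\|_{L^1}.
\end{equation}
As for any continuous function, $\sum_m\hat W(m)=W(0)$ whenever this series converges absolutely.

\section{The inequality in the Bergman space $\mathcal{A}^2(\D)$}\label{disc}

\subsection{Proof of Theorem \ref{main}}\label{proofmain}

Fix $0<r<1$, and let $f_r=g+h$ on $S^1$ with $g\in L^1$ and $h\in H^{-1/2}$. Since $f_r$ is smooth, $g$ also lies in $H^{-1/2}$, so the three series in \eqref{key} converge absolutely.

\medskip
\noindent{\bf 1.} Inequality \eqref{key} holds term by term. For $m\ge0$, this is $|a+b|^2\le2|a|^2+2|b|^2$. For $m<0$, we have $\hat g(m)=-\hat h(m)$ because $f$ is holomorphic, so the two terms on the right cancel.

\medskip
\noindent{\bf 2.} The function $k(\theta)=i\pi e^{-i\theta/2}$, $0<\theta<2\pi$, has modulus $\pi$, and
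\[
\hat k(m)=\frac i2\int_0^{2\pi}e^{-i(m+\frac12)\theta}\,d\theta=\frac1{m+\frac12}.
\]
By \eqref{conv}, the sum involving $g$ in \eqref{key} equals $(k*g*\tilde g)(0)$ and is at most $\frac1{4\pi}\|g\|_{L^1}^2$. The sum involving $h$ is at most $3\|h\|_{H^{-1/2}}^2$, since $\sqrt{1+m^2}\le3|m+\frac12|$ on $\Z$. Hence \eqref{polar} and \eqref{key} give
\[
\|f_r\|_{L^2(\D)}^2\le\tfrac12\|g\|_{L^1}^2+6\pi\|h\|_{H^{-1/2}}^2 .
\]
Taking the infimum over $g,h$ and letting $r\to1^-$, we obtain \eqref{bergman} with $C=\sqrt{6\pi}$. In particular, $f\in\mathcal{A}^2(\D)$ when the right-hand side of \eqref{bergman} is finite.

\medskip
\noindent{\bf 3.} Conversely, \eqref{polar} and $m+1\le\sqrt{2(1+m^2)}$ show that, for every $0<r<1$,
\[
\|f_r\|_{L^1+H^{-1/2}(S^1)}^2\le\|f_r\|_{H^{-1/2}(S^1)}^2\le\frac{\sqrt2}{\pi}\|f\|_{L^2(\D)}^2 .
\]
Theorem \ref{main} is proved.\hfill$\Box$

\subsection{The optimal constant}\label{optimal}

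\begin{prop}\label{sharp}
The smallest constant for which \eqref{bergman} holds is $C=\sqrt{2\pi}$.
\end{prop}

\noindent{\bf Proof. 1.} We repeat the argument with the kernel $k(\theta)=3+i\pi e^{i\theta/2}$, $0<\theta<2\pi$. It satisfies $|k|\le2\pi$, $\hat k(0)=1$ and $\hat k(m)=1/(m-\frac12)$ for $m\ne0$. Put $w_m=(1+m^2)^{-1/2}$. For $m\ge0$, both $\hat k(m)$ and $w_m$ are at least $1/(m+1)$. For $m<0$, we have $\hat k(m)+w_m\ge0$, because $(|m|+\frac12)^2\ge1+m^2$. Therefore, term by term,
\[
\sum_{m\ge0}\frac{|\widehat{f_r}(m)|^2}{2m+2}\le\sum_{m\in\Z}\hat k(m)|\hat g(m)|^2+\sum_{m\in\Z}w_m|\hat h(m)|^2 .
\]
By \eqref{polar} and \eqref{conv},
\[
\|f_r\|_{L^2(\D)}^2\le\|g\|_{L^1}^2+2\pi\|h\|_{H^{-1/2}}^2,
\]
which gives \eqref{bergman} with $C=\sqrt{2\pi}$.

\medskip
\noindent{\bf 2.} For $0<\rho<1$, let
\[
f(z)=\frac{1+\rho z}{1-\rho z}=1+2\sum_{m\ge1}\rho^mz^m,\qquad \Lambda=\sum_{m\ge1}\frac{\rho^{2m}}m .
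\]
Since $\sum_{m\ge1}(\frac1m-\frac1{m+1})=1$, formula \eqref{polar} gives $\|f\|_{L^2(\D)}^2\ge4\pi(\Lambda-1)$. On $S^1$, the function $g=\re f_r$ is positive with integral $2\pi$. The function $h=i\im f_r$ has Fourier coefficients $\sign(m)(\rho r)^{|m|}$, so $\|h\|_{H^{-1/2}}^2\le2\Lambda$. Any constant in \eqref{bergman} must therefore satisfy
\[
4\pi(\Lambda-1)\le C^2\big(2\pi+\sqrt{2\Lambda}\big)^2 .
\]
As $\rho\to1^-$, we have $\Lambda\to+\infty$, whence $C^2\ge2\pi$.\hfill$\Box$

\section{The fractional inequality on the torus $T^n$, $n\ge1$}\label{torus}

The termwise step now takes the following form. If $c=a+b=a'+b'$ are two decompositions of a complex number, then
\begin{equation}\label{scalar}
|c|^2\le2\re(a'\bar a)+|b|^2+|b'|^2 .
\end{equation}
Indeed, substituting $a=c-b$ and $a'=c-b'$ shows that the right-hand side equals $|c|^2+|c-b-b'|^2$. We also need the kernel of \cite{BB,DRW}, whose boundedness is proved in section \ref{kernel}.

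\begin{prop}\label{bounded}
For $1\le j\le n$, there is $K_j\in L^\infty(T^n)$ with $\hat K_j(0)=0$ and $\hat K_j(m)=-im_j/|m|^{n+1}$ for $m\ne0$.
\end{prop}

\noindent{\bf Proof of Theorem \ref{frac}.} Let $\cR_j(-\Delta)^{n/4}u=g_j+h_j$ with $g_j\in L^1$ and $h_j\in\dot H^{-n/2}$, for $j=0,\dots,n$. For $m\ne0$, the identity $\sum_{j=1}^nm_j^2/|m|^2=1$ gives two decompositions
\[
|m|^{n/2}\hat u(m)=\hat g_0(m)+\hat h_0(m)=\sum_{j=1}^n\frac{-im_j}{|m|}\hat g_j(m)+\sum_{j=1}^n\frac{-im_j}{|m|}\hat h_j(m).
\]
By the Cauchy-Schwarz inequality, the squared modulus of the last sum is at most $\sum_{j=1}^n|\hat h_j(m)|^2$. We apply \eqref{scalar} and divide by $|m|^n$. With $W=\sum_{j=1}^nK_j*g_j*\tilde g_0$, the result reads
\begin{equation}\label{termwise}
|\hat u(m)|^2\le2\re\hat W(m)+\sum_{j=0}^n\frac{|\hat h_j(m)|^2}{|m|^n},\qquad m\ne0 .
\end{equation}
Multiply \eqref{termwise} by the Fej\'er weights $\phi_N(m)=\prod_{l=1}^n(1-|m_l|/N)_+$ and sum over $m\neq0$. Since $\hat W(0)=0$, the finite sum $\sum_{m\ne0}\phi_N(m)\hat W(m)$ is a Fej\'er mean of $W$ at the origin. Its modulus is at most $\|W\|_{L^\infty}$, because the Fej\'er kernel is nonnegative with mean one. As $N\to\infty$, the weights increase to $1$, so
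\[
\sum_{m\ne0}|\hat u(m)|^2\le2\|W\|_{L^\infty}+\sum_{j=0}^n\|h_j\|_{\dot H^{-n/2}}^2 .
\]
Thus $u\in L^2(T^n)$. Setting $A_n=2(2\pi)^{-n}\max_j\|K_j\|_{L^\infty}$, we obtain from \eqref{conv} and Parseval's identity that
\begin{equation}\label{product}
\|u-\hat u(0)\|_{L^2}^2\le A_n\|g_0\|_{L^1}\sum_{j=1}^n\|g_j\|_{L^1}+(2\pi)^n\sum_{j=0}^n\|h_j\|_{\dot H^{-n/2}}^2 .
\end{equation}
The infimum over all decompositions gives \eqref{fracineq} with $C_n^2=\max\{A_n,(2\pi)^n\}$.\hfill$\Box$

\subsection{The kernel as a periodised gradient}\label{kernel}

\noindent{\bf Proof of Proposition \ref{bounded}.} We use the classical formula for the Poisson kernel of the half-space \cite[Chapter I, Theorem 1.14]{SW}:
\[
\int_{\R^n}e^{-|x|}e^{-i\xi\cdot x}dx=\frac{\gamma_n}{(1+|\xi|^2)^{\frac{n+1}2}},\qquad
\gamma_n=2^n\pi^{\frac{n-1}2}\,\Gamma\Big(\frac{n+1}2\Big).
\]
The function $e^{-|x|}$ belongs to $W^{1,1}(\R^n)$, and $\kappa_j(x):=-\partial_je^{-|x|}=\frac{x_j}{|x|}e^{-|x|}$ has modulus at most $e^{-|x|}$. Hence
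\[
P_j(x)=\frac{(2\pi)^n}{\gamma_n}\sum_{\ell\in\Z^n}\kappa_j(x+2\pi\ell)
\]
is a bounded function on $T^n$, with
\[
\hat P_j(m)=\frac1{\gamma_n}\int_{\R^n}\kappa_j(x)e^{-im\cdot x}dx=\frac{-im_j}{(1+|m|^2)^{\frac{n+1}2}} .
\]
This vanishes at $m=0$. For $m\ne0$, the mean value theorem applied to $t\mapsto t^{-(n+1)/2}$ shows that it differs from $-im_j/|m|^{n+1}$ by at most $\frac{n+1}2|m|^{-n-2}$, which is summable over $\Z^n\setminus\{0\}$. So $K_j$ is obtained by adding an absolutely convergent Fourier series to $P_j$.\hfill$\Box$

\begin{Rem}
On the circle, the optimal constant in \eqref{fracineq} is again $\sqrt{2\pi}$. Indeed, $K_1(\theta)=\pi-\theta$ on $(0,2\pi)$, so $A_1=1$ and the proof gives $C_1=\sqrt{2\pi}$. For the lower bound, take $u=\sum_{m\ne0}|m|^{-1/2}\rho^{|m|}e^{im\theta}$ and let $\Lambda$ be as in section \ref{optimal}. Then $(-\Delta)^{1/4}u+1$ is a Poisson kernel, and
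\[
\|u\|_{L^2}^2=4\pi\Lambda,\qquad\|(-\Delta)^{1/4}u\|_{L^1}\le4\pi,\qquad\|\cR_1(-\Delta)^{1/4}u\|_{\dot H^{-1/2}}^2=2\Lambda .
\]
Letting $\rho\to1^-$ shows that no smaller constant is possible.
\end{Rem}

\end{document}
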